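# Exact Rates for Massive Connectivity with Massive MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yu computed the large-system rates of a grant-free massive MIMO uplink by treating the channel estimates of different users as independent. With non-orthogonal pilots this assumption fails, and the effect survives in the limit. We remove the assumption and find the exact MMSE and MRC limits at every load. We then determine the largest throughput that any receiver can obtain from Gaussian codebooks in one fading block, with a strong converse. This throughput strictly exceeds that of the two-phase scheme with linear combining. For equal gains it also exceeds the Liu–Yu formula, and it gives the exact exponential threshold for the number of identifiable devices.

## 1. Model and previous results

### Model

A base station with $M$ antennas serves $N$ devices, of which $K$ are active. The gains of all devices are known and lie in $[b_-,b_+]\subset(0,\infty)$. We condition on the list $\beta_1,\dots,\beta_K$ of active gains. The active set is uniform among the sets with this list.

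Up to conjugation and rescaling, the pilot and data phases of Liu and Yu [1] are

$$Y=AH^*+\sqrt s\,Z\in\mathbb C^{L\times M},\tag{1}$$

$$y=Hx+\sqrt{M\eta}\,z\in\mathbb C^M.\tag{2}$$

Each device has an independent $\mathcal{CN}(0,I_L/L)$ pilot, and $A=[a_1,\dots,a_K]$ contains the active pilots. The columns $h_k\sim\mathcal{CN}(0,\beta_kI_M)$ of $H$ are independent. The entries of $Z,x,z$ are independent $\mathcal{CN}(0,1)$ variables. A combiner $w\ne0$ gives user $k$ the SINR

$$\mathrm{SINR}_k(w)=\frac{|w^*h_k|^2}{\sum_{j\ne k}|w^*h_j|^2+M\eta\|w\|^2}.$$

We let $M\to\infty$ with

$$K/M\to\mu\in(0,\infty),\qquad L/M\to\lambda\in(0,\infty),\qquad \alpha=\mu/\lambda .$$

The empirical law of the $\beta_k$ converges to the law of a random variable $\beta$. The noise levels may depend on $M$, provided they converge to limits $s>0$ and $\eta\ge0$.

In the notation of [1], $s=\sigma^2/\xi$ and $\eta=\sigma^2/(M\rho^{\rm data})$. The scaling of [1] has $\eta\to0$. Equal pilot and data powers give $\eta=\lambda s$.

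Logarithms are natural, and limits of random quantities are in probability.

### The Liu–Yu theorem

Define $\tau>0$ and $\nu>0$ by

$$\tau=s+\alpha\,\mathbb E\frac{\beta\tau}{\beta+\tau},\qquad \nu=\eta+\mu\,\mathbb E\frac{\beta\tau}{\beta+\tau}.$$

Theorem 2 of [1] assigns a user of gain $b$ the MMSE and MRC SINRs

$$\gamma_{\rm LY}(b)=\frac{\Gamma_0b^2}{b+\tau},\qquad \gamma^{\rm MRC}_{\rm LY}(b)=\frac{b^2}{(\eta+\mu\mathbb E\beta)(b+\tau)},\tag{3}$$

where

$$\frac1{\Gamma_0}=\nu+\mu\,\mathbb E\frac{\beta^2}{\tau+\beta+\Gamma_0\beta^2}.$$

We retain the data-noise term $\eta$, which appears in their proof and vanishes in their scaling. Their analysis assumes perfect detection and Gaussian channel estimates, motivated by a different order of limits. The proof also treats the estimates as independent across users.

### Other work

* **Linear receivers.** Large-system MMSE formulas are known when orthogonal pilots are reused, so that any two estimates are independent or parallel [2]. Finite-size rate expressions for non-orthogonal pilots, including coherent interference, appear in [3].
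* **Detection.** Fengler et al. [4] proved the order-wise law $K=O(L^2/\log^2(N/K))$. In our regime this covers $\log N=O(\sqrt M)$. Jin and Rao [5] found a sharp threshold for fixed $K$ and $M$.
* **Joint decoding.** Gao et al. [6] give order-wise scaling laws and finite-blocklength bounds, including Gaussian-ensemble converses. Their achievability and converse bounds are separated by a gap.
* **Mutual information.** For Gaussian inputs it has been evaluated partly by Monte Carlo [7], and lower bounds have been computed by the non-rigorous replica method [8].

To my knowledge, neither the exact MMSE limit nor matching throughput and detection thresholds were known when $K,L,M$ grow proportionally.

## 2. Results

### The exact SINR

Put $B=\operatorname{diag}(\beta_k)$ and

$$\Sigma=sI+ABA^*,\qquad \hat H=Y^*\Sigma^{-1}AB,$$

$$R=BA^*\Sigma^{-1}AB,\qquad \nu_M=\eta+\tfrac1M\operatorname{tr}(B-R).$$

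The MRC combiner is the column $\hat h_k$ of $\hat H$. The MMSE combiner is $w_k^\circ=(\hat H\hat H^*+M\nu_MI)^{-1}\hat h_k$.

**Theorem 1.** The system

$$\theta=s+\alpha\,\mathbb E\frac{(\beta+\Gamma\beta^2)\theta}{\theta+\beta+\Gamma\beta^2},\qquad \frac1\Gamma=\nu+\mu\,\mathbb E\frac{\beta^2}{\theta+\beta+\Gamma\beta^2}\tag{4}$$

has a unique positive solution. Put $\chi=\alpha\mathbb E[\beta^2/(\beta+\tau)^2]$, which is less than $1$, and define

$$\gamma(b)=\frac{\Gamma b^2}{b+\theta},\qquad \frac1{\gamma^{\rm MRC}(b)}=\frac1{\gamma^{\rm MRC}_{\rm LY}(b)}+\frac{\tau^2\chi}{(1-\chi)b^2}.$$

**(a)** There is $c_0>0$ such that, if $\log N\le c_0M$, a detector using $O(NLM)$ operations recovers the entire active set with probability tending to one.

**(b)** We have

$$\max_k|\mathrm{SINR}_k(w_k^\circ)-\gamma(\beta_k)|\to0,\qquad \max_k|\mathrm{SINR}_k(\hat h_k)-\gamma^{\rm MRC}(\beta_k)|\to0.$$

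**(c)** Any combiners $w_k$ computed from $Y$, the pilots and the active set satisfy $\mathrm{SINR}_k(w_k)\le\gamma(\beta_k)+o(1)$, uniformly in $k$.

**(d)** We have $\theta>\tau$ and

$$\mathbb E\frac1{1+\gamma(\beta)}>\mathbb E\frac1{1+\gamma_{\rm LY}(\beta)}.$$

By (c) and (d), no pilot-based linear receiver attains the MMSE values (3) for all users. This includes receivers based on approximate message passing.

The discrepancy can be arbitrarily large even when $L>K$. Fix $s$, $\eta=0$ and $\alpha<1$, and let $\mu\to0$. Then $\nu\to0$, both $\nu\Gamma$ and $\nu\Gamma_0$ tend to $1$, and $\theta\to s/(1-\alpha)$. Hence

$$\frac{\gamma(b)}{\gamma_{\rm LY}(b)}\to\frac{b+\tau}{b+s/(1-\alpha)},$$

which tends to $0$ as $\alpha\uparrow1$. On the other hand, $\tau<\theta\le s/(1-\alpha)$ for $\alpha<1$. The correction is therefore small at the high pilot SNR simulated in [1].

### The exact throughput

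Now let (1) describe the whole coherence block. Device $n$ has $J_n$ independent $\mathcal{CN}(0,I_L/L)$ codewords and, if active, sends a uniformly chosen one. Devices of equal gain have equal $J_n$. We write $J_k$ for the codebook size of active user $k$.

The decoder knows the codebooks and the list of active gains, but not $H$. It must recover all active identities and messages. Probabilities are averaged over the codebooks. The case $J_n\equiv1$ is activity detection.

For $c>0$ and a bounded random variable $D\ge0$, let $\mathrm{MP}(c,D)$ be the Marchenko–Pastur law $\pi$ on $[0,\infty)$ determined by

$$\int\frac{d\pi(x)}{x+v}=\frac1u,\qquad u=v+c\,\mathbb E\frac{Du}{D+u}\qquad(u,v>0).$$

Let $\zeta-s$ have law $\mathrm{MP}(\alpha,\beta)$, and put $\rho=\mathrm{MP}(\lambda,\zeta)-(1-\lambda)^+\delta_0$. With $0\log0=0$, define

$$\begin{aligned}\mathcal I={}&\iint\log|x-x'|\,d\rho(x)\,d\rho(x')+|1-\lambda|\int\log x\,d\rho(x)-\lambda\,\mathbb E\log\zeta\\&+\frac\lambda2-\frac{\lambda^2}2\log\lambda+\frac{(1-\lambda)^2}2\log|1-\lambda|.\end{aligned}\tag{5}$$

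**Theorem 2.** We have $0<\mathcal I<\infty$. For every $\varepsilon>0$ the following hold.

**(a)** If $\log N\le c_0M$, there are codebook sizes with

$$\sum_k\log J_k\ge(\mathcal I-\varepsilon)M^2-K\log N$$

and a decoder whose error probability tends to $0$.

**(b)** Suppose each active gain is shared by at least $Ne^{-o(M)}$ devices. This is automatic if $\log N=o(M)$ or all gains are equal. If

$$\sum_k\log J_k\ge(\mathcal I+\varepsilon)M^2-K\log N,$$

then the error probability of every decoder tends to $1$.

**(c)** Suppose all gains are equal, with $N\ge K$ and $J\ge1$ arbitrary. The optimal error probability tends to $0$ if $\log(NJ)\le(\mathcal I/\mu-\varepsilon)M$, and to $1$ if $\log(NJ)\ge(\mathcal I/\mu+\varepsilon)M$.

In particular, for equal gains the largest population whose activity can be detected from Gaussian pilots is $N=\exp\{(\mathcal I/\mu+o(1))M\}$.

### Strictly higher rates

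Fix $\eta>0$ and use the same power in every symbol. Write $\mathcal I(u)$ and $\gamma_u$ for the quantities above with $\lambda=u$ and $s=\eta/u$.

Consider a block of $\Lambda M$ symbols with $\log N=o(M)$. Theorem 2 gives the average rate $\mathcal R=\mathcal I(\Lambda)/(\mu\Lambda)$ per user per symbol.

**Theorem 3.** For every gain law and every pilot length $\lambda M$ with $0<\lambda<\Lambda$,

$$\mathcal R\ge\frac1\Lambda\int_0^\Lambda\mathbb E\log(1+\gamma_u(\beta))\,du>\Big(1-\frac\lambda\Lambda\Big)\mathbb E\log(1+\gamma_\lambda(\beta)).\tag{6}$$

Suppose also that $\beta\equiv1$ and $\lambda\ge\mu$, which includes the regime $L>K$ of [1]. Let $\tau_0$ and $\gamma_0=\gamma_{\rm LY}(1)$ be the Liu–Yu values at pilot length $\lambda M$, and put $\kappa=\mu\tau_0/(1+\tau_0)$. Then

$$\mathcal R-\Big(1-\frac\lambda\Lambda\Big)\log(1+\gamma_0)\ge\frac\kappa\Lambda\left[\frac{\log(1+\gamma_0)}{\gamma_0}-\frac1{1+\gamma_0}\right]>0.\tag{7}$$

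**Scope.** The converse in Theorem 2 covers all decoders for the Gaussian ensemble, not all codebooks. The decoder attaining the threshold uses exhaustive search.

## 3. Standard tools

Constants $c,C>0$ do not depend on $M$. For matrices, $\|\cdot\|$ is the operator norm. We use three standard facts.

**(F1) Gaussian concentration [9].** Let $g\sim\mathcal{CN}(0,I_n)$. If $f$ is real and $\ell$-Lipschitz, then

$$\mathbb P(|f(g)-\mathbb Ef(g)|>u)\le2e^{-cu^2/\ell^2}.$$

If $\|Q\|\le1$, then

$$\mathbb P(|g^*Qg-\operatorname{tr}Q|>nu)\le2e^{-cn\min(u,u^2)}.$$

A standard Gaussian matrix with dimensions $O(M)$ has norm at most $C\sqrt M+u$ with probability at least $1-2e^{-cu^2}$.

**(F2) Marchenko–Pastur theorem [10].** Let $g_1,\dots,g_q$ be independent $\mathcal{CN}(0,I_p/p)$ vectors, with $q/p\to c$. Let $d_j\ge0$ be independent of them, with empirical law converging to that of $D$. Then the spectral law of $\sum_jd_jg_jg_j^*$ converges to $\mathrm{MP}(c,D)$.

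**(F3) Wishart Jacobian [11].** Let $m=\min(L,M)$. Map $Y\in\mathbb C^{L\times M}$ to the ordered squared singular values $x_1\le\dots\le x_m$ of $Y/\sqrt M$. The image of Lebesgue measure is

$$e^{C_M}\prod_ix_i^{|L-M|}\prod_{i<j}(x_i-x_j)^2\,dx,\qquad e^{C_M}=\frac{(\pi M)^{LM}}{\prod_{j=1}^m(L-j)!\,(M-j)!}.$$

## 4. Proof of Theorem 1

### Step 1: detection

We use energy thresholding, a standard method in multichannel sparse recovery. Declare device $n$ active when

$$T_n:=\frac{\|Y^*a_n\|^2}M-\frac{\|Y\|_F^2}{LM}>\frac{b_-}2 .$$

Fix $\delta>0$. By (F1), each estimate below fails with probability at most $Ce^{-cM}$, with $c$ depending on $\delta$.

First, $\|Y\|\le C\sqrt M$. If $a_n$ is independent of $Y$, it follows that $|T_n|\le\delta$.

For an active user write $Y=a_kh_k^*+Y_k$, where $Y_k$ is independent of $(a_k,h_k)$. Then

$$\frac{\|Y^*a_k\|^2}M=\frac{\|a_k\|^4\|h_k\|^2}M+\frac{2\|a_k\|^2\operatorname{Re}(a_k^*Y_kh_k)}M+\frac{\|Y_k^*a_k\|^2}M.$$

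The three terms are within $\delta$ of $\beta_k$, $0$ and $\|Y_k\|_F^2/(LM)$, respectively. Also $\|Y\|_F^2-\|Y_k\|_F^2=O(M)$. Hence $|T_k-\beta_k|\le4\delta$ for large $M$.

Take $\delta=b_-/10$. There is then $c_0>0$ such that, for large $M$,

$$\text{each device is misclassified with probability at most }e^{-3c_0M}.\tag{8}$$

A union bound proves (a).

### Step 2: the covariance of the estimates

Given $A$, the columns of $\hat H^*$ are independent $\mathcal{CN}(0,R)$ vectors. The columns of $(H-\hat H)^*$ are independent $\mathcal{CN}(0,B-R)$ vectors, independent of $Y$. In particular $0\preceq R\preceq B$.

For $g\ge0$ we have the identity

$$R(I+gR)^{-1}=BA^*\big(sI+A(B+gB^2)A^*\big)^{-1}AB.\tag{9}$$

To check it, put $X=AB$ and note that $X(I+gR)=(\Sigma+gXX^*)\Sigma^{-1}X$. Identity (9) captures all correlations between the estimates by replacing each gain $\beta_k$ with $d_k=\beta_k+g\beta_k^2$.

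Let $\theta_g$ be the positive root of

$$1=\frac s{\theta_g}+\alpha\,\mathbb E\frac{\beta+g\beta^2}{\theta_g+\beta+g\beta^2}.\tag{10}$$

The right side decreases strictly in $\theta_g$ and increases strictly in $g$. So $\theta_g$ is unique, smooth and strictly increasing, with $\theta_0=\tau$.

By (9) and Sherman–Morrison, the $k$th diagonal entry of $R(I+gR)^{-1}$ is $\beta_k^2q_k/(1+d_kq_k)$, where

$$q_k=a_k^*\Big(sI+\sum_{j\ne k}d_ja_ja_j^*\Big)^{-1}a_k.$$

By (F1), each $q_k$ is uniformly close to the normalized trace of this inverse. Restoring the $k$th summand changes that trace by at most $1/(sL)$. Thus (F2) gives $\max_k|q_k-1/\theta_g|\to0$. For each fixed $g$ we obtain

$$\max_k\Big|[R(I+gR)^{-1}]_{kk}-r_g(\beta_k)\Big|\to0,\qquad r_g(b):=\frac{b^2}{\theta_g+b+gb^2}.\tag{11}$$

Taking $g=0$ gives $\nu_M\to\nu$. More generally,

$$F_M(g):=\nu_Mg+\tfrac1M\operatorname{tr}\,gR(I+gR)^{-1}\ \longrightarrow\ F(g):=\nu g+\mu g\,\mathbb E\,r_g(\beta).$$

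The function $F(g)-\nu g$ is continuous, and it is nondecreasing because it is a limit of nondecreasing functions. Since $F(0)=0$, the equation $F(\Gamma)=1$ has exactly one solution. This proves existence and uniqueness in (4), with $\theta=\theta_\Gamma$.

### Step 3: the estimation error

Let $w$ be a unit combiner as in (c), and put $f=\hat H^*w$. Given the receiver's information, $e=(H-\hat H)^*w$ has law $\mathcal{CN}(0,B-R)$. With probability $1-O(M^{-2})$,

$$|e_k|\le C\sqrt{\log M},\qquad |f_{-k}^*e_{-k}|\le C\|f_{-k}\|\sqrt{\log M},$$

$$\big|\|e\|^2-\operatorname{tr}(B-R)\big|\le C\sqrt{M\log M}.$$

Here the subscript $-k$ deletes the $k$th coordinate. Since $H^*w=f+e$ and $\nu_M\to\nu>0$, a union bound gives, uniformly in $k$,

$$\sqrt{\mathrm{SINR}_k(w_k)}=(1+o(1))\sqrt{S_k(w_k)}+o(1),\tag{12}$$

where

$$S_k(w)=\frac{|w^*\hat h_k|^2}{\sum_{j\ne k}|w^*\hat h_j|^2+M\nu_M\|w\|^2}.$$

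This Rayleigh quotient is maximized by $w_k^\circ$. By the Schur complement formula, its maximum $\hat\gamma_k$ satisfies

$$\frac1{1+\hat\gamma_k}=\nu_MQ_{kk},\qquad Q=\Big(\nu_MI+\frac1M\sum_{i=1}^Mv_iv_i^*\Big)^{-1},\tag{13}$$

where the $v_i$ are the columns of $\hat H^*$.

### Step 4: the MMSE limit

Condition on $A$, on the event $\nu/2\le\nu_M\le2\nu$. We use the usual leave-one-out resolvent argument.

For $V=\hat H^*/\sqrt M$ we have $\|QV\|\le1/(2\sqrt{\nu_M})$. Hence $Q$ is $CM^{-1/2}$-Lipschitz, in Frobenius norm, in the underlying standard Gaussians. By (F1), $\max_k|Q_{kk}-\mathbb EQ_{kk}|\to0$.

Let $Q_-$ be $Q$ with $v_1$ omitted, and put $q=v_1^*Q_-v_1/M$ and $\bar q=\mathbb Eq$. Given $Q_-$, the variance of $q$ is $O(1/M)$. Its conditional mean $\operatorname{tr}(RQ_-)/M$ is $O(1/M)$-Lipschitz. Thus $\mathbb E|q-\bar q|^2=O(1/M)$.

Sherman–Morrison gives $Qv_1=Q_-v_1/(1+q)$ and $\|\mathbb E(Q_--Q)\|=O(1/M)$. Testing against unit vectors and applying Cauchy–Schwarz, we get

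$$\Big\|\mathbb E[Qv_1v_1^*]-\frac{(\mathbb EQ)R}{1+\bar q}\Big\|=O(M^{-1/2}).$$

Put $\bar Q=(\nu_MI+R/(1+\bar q))^{-1}$. The resolvent identity and exchangeability give, in operator norm,

$$\bar Q-\mathbb EQ=\Big(\mathbb E[Qv_1v_1^*]-\frac{(\mathbb EQ)R}{1+\bar q}\Big)\bar Q=O(M^{-1/2}).$$

It follows that $\bar q=\operatorname{tr}(R\bar Q)/M+O(M^{-1/2})$. With $g_M=1/(\nu_M(1+\bar q))$, these relations become

$$\nu_M\bar Q=(I+g_MR)^{-1},\qquad F_M(g_M)=1+O(M^{-1/2}).$$

Step 2 and monotonicity give $g_M\to\Gamma$. The map $g\mapsto(I+gR)^{-1}$ is $b_+$-Lipschitz, so (11) and (13) yield, uniformly in $k$,

$$\frac1{1+\hat\gamma_k}=1-\Gamma r_\Gamma(\beta_k)+o(1)=\frac1{1+\gamma(\beta_k)}+o(1).\tag{14}$$

Together with (12), this proves (c) and the MMSE part of (b).

### Step 5: the MRC limit

Given $A$, regress the other coordinates of each $v_i$ on its $k$th coordinate. With $u=R_{-k,k}/R_{kk}$, this gives

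$$(\hat H^*\hat h_k)_{-k}=\|\hat h_k\|^2u+\|\hat h_k\|\,e'.$$

Here $e'$ is Gaussian and independent of $\hat h_k$. Its covariance is the Schur complement of $R_{kk}$ in $R$, which has norm at most $b_+$ and trace $\operatorname{tr}R+O(1)$. By (F1), uniformly in $k$,

$$\frac1{S_k(\hat h_k)}=\|u\|^2+\frac{\operatorname{tr}R/M+\nu_M}{R_{kk}}+o(1)=\frac{(R^2)_{kk}}{R_{kk}^2}-1+\frac1{\gamma_{\rm LY}^{\rm MRC}(\beta_k)}+o(1).$$

We have $\|R(I+gR)^{-1}-R+gR^2\|\le g^2b_+^3$. Let $M\to\infty$ in (11) and then let $g\downarrow0$. This gives

$$(R^2)_{kk}=\frac{\beta_k^2(\theta_0'+\beta_k^2)}{(\tau+\beta_k)^2}+o(1),\qquad \frac{(R^2)_{kk}}{R_{kk}^2}-1=\frac{\theta_0'}{\beta_k^2}+o(1),$$

where $\theta_0'$ is the derivative of $\theta_g$ at $0$.

Multiplying (10) by $\theta_g$ and differentiating gives $\theta_0'=\chi\tau^2+\chi\theta_0'$. Also $\chi<\alpha\mathbb E[\beta/(\beta+\tau)]=1-s/\tau<1$. With (12), this completes (b).

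### Step 6: comparison with Liu–Yu

Let $F_0$ be $F$ with $\theta_g$ replaced by $\tau$. For $g>0$ we have $\theta_g>\tau$, so $F(g)<F_0(g)$. Hence $\Gamma>\Gamma_0$. Subtracting the equations $F(\Gamma)=1$ and $F_0(\Gamma_0)=1$ gives

$$\mathbb E\frac1{1+\gamma(\beta)}-\mathbb E\frac1{1+\gamma_{\rm LY}(\beta)}=\frac\nu\mu(\Gamma-\Gamma_0)>0.$$

This proves (d). ∎

## 5. The mutual information

Expressing matrix entropy through logarithmic energy goes back to Voiculescu's free entropy. Formulas of this kind are known in matrix denoising [12]. We prove the version we need directly, using the entropy-continuity argument of Polyanskiy and Wu [13].

**Lemma 4.** The constant $\mathcal I$ is finite, and $I(A;Y)/M^2\to\mathcal I$.

*Proof.* Given $A$, we have $Y=\Sigma^{1/2}G$ with $G$ standard Gaussian. By (F1) and (F2),

$$h(Y\mid A)=LM\log(\pi e)+M^2\lambda\,\mathbb E\log\zeta+o(M^2).\tag{15}$$

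Let $x=(x_1,\dots,x_m)$ be as in (F3). A second use of (F2) gives $M^{-1}\sum_i\delta_{x_i}\to\rho$. By (F1), $\rho$ has compact support and $\mathbb Ex_m^2=O(1)$.

We have $Y^*Y\succeq sG^*G$, and the ordinary Marchenko–Pastur density is $O(x^{-1/2})$. Hence $\int\log x\,d\rho$ is finite.

Define

$$\Phi(x)=\frac1{M^2}\Big(\sum_{i\ne j}\log|x_i-x_j|+|L-M|\sum_i\log x_i\Big).$$

Let $\Phi_\rho$ be the sum of the first two terms in (5). The density $p$ of $Y$ is invariant under left and right unitary multiplication, so (F3) gives

$$h(Y)=C_M+h(x)+M^2\,\mathbb E\Phi(x).\tag{16}$$

All terms are finite, because $h(Y)$ is finite and the last two terms are bounded above.

*Upper bound.* We have $h(x)\le\sum_i\log(e\,\mathbb Ex_i)=O(M)$. In $\Phi$, replace each $\log u$ by $\log\max(u,\delta)$. Let $M\to\infty$ and then $\delta\downarrow0$. This gives

$$\limsup\frac{h(Y)-C_M}{M^2}\le\Phi_\rho.\tag{17}$$

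Stirling's formula gives $\sum_{j<n}\log j!=\frac12n^2\log n-\frac34n^2+O(n\log(n+1))$. Therefore

$$C_M=LM\log\pi+M^2\Big(\frac{3\lambda}2-\frac{\lambda^2}2\log\lambda+\frac{(1-\lambda)^2}2\log|1-\lambda|\Big)+o(M^2).\tag{18}$$

Since $h(Y)\ge h(Y\mid A)$, equations (15), (17) and (18) show that $\Phi_\rho>-\infty$.

*Lower bound.* Sort $m$ independent samples from the normalization of $\rho$ as $\xi_1\le\dots\le\xi_m$. Put

$$x_i'=\xi_i+(i+u_i)/m^2,$$

with independent $u_i$ uniform on $[0,1]$. Then $h(x')\ge-2m\log m$. The perturbation increases every point and every gap, so $\mathbb E\Phi(x')\ge\mathbb E\Phi(\xi)=\Phi_\rho+o(1)$.

Let $Y'$ have singular values $\sqrt{Mx_i'}$ and independent Haar singular vectors. Formula (16), applied to $Y'$, gives

$$h(Y')\ge C_M+M^2\Phi_\rho-o(M^2).$$

To compare $Y'$ with $Y$, fix a matrix $y$ and put $U=\|y-AH^*\|_F$. Then $p(y)=(\pi s)^{-LM}\mathbb Ee^{-U^2/s}$. Since $U$ and $e^{-U^2/s}$ are negatively correlated,

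$$\|\nabla\log p(y)\|_F\le\frac2s\,\frac{\mathbb E[Ue^{-U^2/s}]}{\mathbb Ee^{-U^2/s}}\le\frac2s\,\mathbb EU\le C(\|y\|_F+M).$$

The empirical laws of $x$ and $x'$ have the same limit, and their largest points have bounded second moments. Hence $\mathbb E\sum_i|x_i-x_i'|=o(M)$.

Because $p$ depends only on singular values, we may apply the gradient bound between the diagonal forms of $Y$ and $Y'$. Using $(\sqrt a-\sqrt b)^2\le|a-b|$ and Cauchy–Schwarz,

$$\mathbb E|\log p(Y)-\log p(Y')|\le CM\Big(M\,\mathbb E\sum_i|x_i-x_i'|\Big)^{1/2}=o(M^2).$$

Nonnegativity of relative entropy now gives

$$h(Y')\le-\mathbb E\log p(Y')=h(Y)+o(M^2).$$

Thus $h(Y)=C_M+M^2\Phi_\rho+o(M^2)$. Substituting (18) and subtracting (15) proves the lemma. ∎

## 6. Proof of Theorem 2

Mutual information alone does not give a coding theorem here. There is only one fading block, and there are $2^K-1$ kinds of decoding error. The next lemma controls all of them at once.

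For nonempty $S\subseteq\{1,\dots,K\}$, define

$$\imath_S=\log\frac{p(Y\mid A)}{p(Y\mid A_{S^c})},\qquad I_S=\mathbb E\,\imath_S=I(A_S;Y\mid A_{S^c}).$$

**Lemma 5.** For every $\varepsilon>0$, with probability tending to one,

$$|\imath_S-I_S|\le\varepsilon|S|M\quad\text{for all nonempty }S.$$

*Proof.* Let $\omega=(\sqrt LA,\ HB^{-1/2},\ Z)$, a standard Gaussian vector. Let $\Omega$ be the set on which all three matrices have operator norm at most $C\sqrt M$. This set is convex and contains $0$, and $\mathbb P(\Omega^c)\le e^{-cM}$ for large $M$.

Put $t=|S|$. We claim that $\imath_S$ is $C\sqrt{tM}$-Lipschitz on $\Omega$. For an arbitrary $V\in\mathbb C^{L\times t}$, define

$$\Sigma_0=sI+\sum_{k\notin S}\beta_ka_ka_k^*,\qquad \Sigma_V=\Sigma_0+VV^*,\qquad D=\Sigma_0^{-1}-\Sigma_V^{-1},$$

$$\ell_V=M\log\det\Sigma_0-M\log\det\Sigma_V+\operatorname{tr}(Y^*DY).$$

Let $V_S=A_SB_S^{1/2}$, and let $\mathbb E_V$ average over an independent copy of $V_S$. Then

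$$\imath_S=\ell_{V_S}-\log\mathbb E_Ve^{\ell_V}.\tag{19}$$

For every $V$, the matrix $D$ has rank at most $t$ and satisfies $0\preceq D\preceq I/s$. Hence $\|D\|_F\le\sqrt t/s$. Differentiation gives

$$\nabla_Y\ell_V=2DY,\qquad \nabla_{\Sigma_0}\ell_V=MD-DYY^*\Sigma_0^{-1}-\Sigma_V^{-1}YY^*D.$$

On $\Omega$ we have $\|Y\|\le C\sqrt M$. These gradients therefore have Frobenius norms at most $C\sqrt{tM}$ and $CM\sqrt t$, respectively.

Also on $\Omega$, the map $\omega\mapsto Y$ is $C$-Lipschitz, and the maps $\omega\mapsto\Sigma_0$ and $\omega\mapsto V_S$ are $CM^{-1/2}$-Lipschitz. So $\ell_V$ is $C\sqrt{tM}$-Lipschitz, uniformly in the fixed matrix $V$. The same bound then holds for $\log\mathbb E_Ve^{\ell_V}$.

For the first term of (19) we also need

$$\nabla_V\ell_V=2\big(\Sigma_V^{-1}YY^*\Sigma_V^{-1}-M\Sigma_V^{-1}\big)V.$$

At $V=V_S$ its Frobenius norm is at most $CM\sqrt t$, since $\|V_S\|_F\le C\sqrt t$ on $\Omega$. This proves the claim.

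Extend $\imath_S|_\Omega$ to a function $f_S$ on the whole space with the same Lipschitz constant. The Gaussian density formula, with Jensen's inequality for the averaged density, gives

$$|\imath_S|\le C(M^2+M\|A\|_F^2+\|Y\|_F^2).$$

Also $|f_S(\omega)|\le CM^2+CM\|\omega\|$. Both functions thus have $L^2$ norm $O(M^2)$. They agree on $\Omega$, so

$$|\mathbb Ef_S-I_S|\le CM^2\,\mathbb P(\Omega^c)^{1/2}=o(1),$$

uniformly in $S$. By (F1), the failure probability in the lemma is at most

$$\mathbb P(\Omega^c)+\sum_{t\ge1}2K^te^{-c\varepsilon^2tM}\longrightarrow0.\qquad∎$$

### Allocating rates

For each ordering of the active users, assign user $k$ the quantity $I(a_k;Y\mid A_{\text{predecessors of }k})$. Let $\varphi_k$ be its average over all orderings, that is, the Shapley value. Users of equal gain have equal $\varphi_k$.

The columns of $A$ are independent, so $I(a_k;Y\mid A_U)=I(a_k;Y,A_U)$ is nondecreasing in $U\not\ni k$. The chain rule therefore gives

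$$\sum_k\varphi_k=I(A;Y),\qquad \sum_{k\in S}\varphi_k\le I_S,\qquad \varphi_k\ge I(a_k;Y).\tag{20}$$

By (8), the event $T_k>b_-/2$ has probability at least $1-e^{-3c_0M}$ under the joint law of $(a_k,Y)$. Under the product law its probability is at most $e^{-3c_0M}$. Data processing gives, for large $M$,

$$\varphi_k\ge(1-e^{-3c_0M})\,3c_0M-\log2\ge2c_0M.\tag{21}$$

In particular $\mathcal I\ge2c_0\mu>0$.

### Achievability

Suppose that, for some fixed $\delta>0$,

$$\log(NJ_k)\le\varphi_k-2\delta M\quad\text{for all }k.\tag{22}$$

We use information-density threshold decoding, as in [14]. A *candidate* is a set of $K$ codewords from distinct devices with the prescribed list of gains. It *passes* if its information densities satisfy

$$\imath_S\ge\sum_{k\in S}\log(NJ_k)+\delta|S|M\quad\text{for all nonempty }S.$$

The decoder outputs the passing candidate if there is exactly one. By Lemma 5, (20) and (22), the true candidate passes with probability tending to one.

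For a false candidate, let $S$ index its $t\ge1$ untransmitted codewords. These are independent of $Y$ and of the transmitted codewords. By the definition of $p(Y\mid A_{S^c})$, we have $\mathbb Ee^{\imath_S}=1$. By Markov's inequality, this candidate passes with probability at most

$$e^{-\delta tM}\prod_{k\in S}(NJ_k)^{-1}.$$

The weights $(NJ_n)^{-1}$ sum to one over all codewords of all devices. There are at most $K^t$ choices for the omitted true codewords. The probability that any false candidate passes is therefore at most

$$\sum_{t\ge1}K^te^{-\delta tM}\longrightarrow0.$$

For (a), take $\delta<c_0/2$ and $J_k=\lfloor e^{\varphi_k-2\delta M}/N\rfloor$. By (21), $J_k\ge1$. Devices whose gain is absent from the list get one codeword. Then (22) holds, and

$$\sum_k\log(NJ_k)\ge I(A;Y)-2\delta KM-K\log2.$$

Lemma 4 proves (a) once $\delta$ is small enough.

For equal gains, $\varphi_k=I(A;Y)/K=(\mathcal I/\mu+o(1))M$. So (22) also proves the achievability part of (c), with no further restriction on $N$.

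### Strong converse

Let $W$ be the number of candidates. They are equally likely. Suppose $K_b$ of the $N_b$ devices of gain $b$ are active. Since $\binom{N_b}{K_b}\ge(N_b/K)^{K_b}$, the hypotheses of (b) give

$$\log W\ge\sum_k\log(NJ_k)-o(M^2)\ge(\mathcal I+\varepsilon-o(1))M^2.$$

Put $a=(\mathcal I+\varepsilon/2)M^2$, and write $\imath=\imath_{\{1,\dots,K\}}$. For fixed codebooks the decoding regions $\mathcal D_j$ are disjoint. Hence the probability of correct decoding together with $\imath\le a$ is at most

$$\frac1W\sum_j\int_{\mathcal D_j}e^ap(y)\,dy\le\frac{e^a}W.$$

Averaging over the codebooks gives

$$\mathbb P(\text{correct})\le\mathbb P(\imath>a)+e^a/W.$$

This tends to zero by Lemmas 4 and 5, which proves (b) and the converse part of (c). ∎

## 7. Proof of Theorem 3

### The integral bound

We treat earlier symbols as pilots for later ones, as in successive decoding [8]. After rescaling, the block consists of $\lceil\Lambda M\rceil$ uses

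$$y_t=Hx_t+\sqrt{M\eta}\,z_t$$

with independent standard Gaussian inputs.

Condition on the past $(x_{<t},y_{<t})$, and form $\hat H$ and $\nu_M$ from these $t-1$ symbols. Then $y_t$ has covariance $\hat H\hat H^*+M\nu_MI$, and its cross-covariance with $x_{tk}$ is $\hat h_k$. The linear MMSE error for $x_{tk}$ is therefore $1/(1+\hat\gamma_k^{(t-1)})$, where the superscript records the pilot length.

The chain rule, subadditivity of entropy and the Gaussian maximum-entropy bound give

$$I(A;Y)\ge\sum_{t,k}\big[h(x_{tk})-h(x_{tk}\mid y_{\le t},x_{<t})\big]\ge\sum_{t,k}\mathbb E\log\big(1+\hat\gamma_k^{(t-1)}\big).$$

Divide by $M^2$ and apply (14) at pilot length $\lfloor uM\rfloor$. Fatou's lemma and Lemma 4 give the first inequality in (6).

A combiner may ignore some pilot symbols. Hence Theorem 1(b) and (c) imply that $\gamma_u(b)$ is nondecreasing in $u$ for $b$ in the support of $\beta$. It is also positive for $u>0$. This gives the strict inequality in (6).

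### Comparison with the Liu–Yu formula

Let $\beta\equiv1$. The Liu–Yu equations at pilot length $\lambda M$ are

$$\frac\eta{\tau_0}=\lambda-\mu+\kappa,\qquad 1-\frac{\mu\gamma_0}{1+\gamma_0}=\gamma_0\big(\eta+(\eta+\mu)\tau_0\big).\tag{23}$$

At pilot length $uM$, write $\gamma=\gamma_u(1)$ and let $\theta$ be the corresponding solution of (4). We have $\Gamma=\gamma(1+\theta)$. Since $\tau<\theta$, we also have $\nu\le\eta+\mu\theta/(1+\theta)$. So (4) gives

$$u=\frac\eta\theta+\mu-\frac{\mu\theta}{(1+\theta)(1+\gamma)},\qquad 1-\frac{\mu\gamma}{1+\gamma}\le\gamma\big(\eta+(\eta+\mu)\theta\big).\tag{24}$$

Suppose $z:=\gamma/\gamma_0\le1$. Comparing the second relations in (23) and (24) gives

$$z\big(\eta+(\eta+\mu)\theta\big)\ge\eta+(\eta+\mu)\tau_0.$$

Therefore $\theta\ge\tau_0/z\ge\tau_0$. The first relations in (23) and (24), together with $\lambda\ge\mu$, now give

$$u\le z(\lambda-\mu+\kappa)+\mu-\frac\kappa{1+\gamma}\le\psi(\gamma),\qquad \psi(g):=\lambda+\kappa\Big(\frac g{\gamma_0}-\frac1{1+g}\Big).$$

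The function $\psi$ is positive and increasing. Thus, for $0<g<\gamma_0$, the inequality $u>\psi(g)$ implies $\gamma_u(1)>g$. Integrating over level sets,

$$\begin{aligned}\int_0^\Lambda\log(1+\gamma_u(1))\,du&\ge\int_0^{\gamma_0}\frac{\Lambda-\psi(g)}{1+g}\,dg\\&=(\Lambda-\lambda)\log(1+\gamma_0)+\kappa\left[\frac{\log(1+\gamma_0)}{\gamma_0}-\frac1{1+\gamma_0}\right].\end{aligned}$$

The bracket is positive because $\log(1+g)>g/(1+g)$ for $g>0$. Combining this with (6) proves (7). ∎
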